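\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\bf Scale Without Conformal Invariance:}
\centerline{\bf All Local Symmetries of the Super p-Brane}
\vspace{1truecm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{ABSTRACT}
\vspace{.5truecm}

We determine all local symmetries, of any order in derivatives, of the spacetime scale-invariant super $p$-brane action for $p\ge2$ and non-zero tension $T$. Up to gauge transformations they are super-Poincar\'e transformations, dilatations and R-symmetries, with parameters that are arbitrary functions of $T$. The same proof shows that the standard super $p$-branes with $p\ge 2$, including the eleven-dimensional supermembrane, have no hidden local symmetries. We also show that for every $p\ge1$, type II superstrings included, no local symmetry can act as a conformal boost.

\section{Introduction}

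A massless particle in $d+1$ dimensions, with action
\begin{equation}\label{particle}
S=\int\! dt\,{1\over 2e}\,\big(\dot x\cdot\dot x+\dot y^2\big)\ ,
\end{equation}
appears in $d$ dimensions as a particle whose mass $\dot y/e$ is a constant of integration. This action is invariant under the whole conformal group. It also has infinitely many symmetries of higher degree in the velocities, because any product of conserved charges is again a conserved function of position and momentum.

Building on \cite{To}, Bergshoeff, London and Townsend \cite{BLT} found the counterpart of (\ref{particle}) for a super $p$-brane moving in flat superspace with coordinates $Z=(x^m,\theta)$:
\begin{equation}\label{BLT}
S=\int\! d^{p+1}\xi\,{1\over 2V}\,(g+\Phi^2)\ ,\qquad \Phi\, d^{p+1}\xi=dA-b\ .
\end{equation}
Here $g=\det(\Pi_i\cdot\Pi_j)$ with $\Pi^m=dx^m-i\bar\theta\Gamma^md\theta$, $V$ is an independent density and $A$ is a worldvolume $p$-form. The Wess-Zumino form $b$ has
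$h=db\propto\Pi^{m_p}\cdots\Pi^{m_1}d\bar\theta\Gamma_{m_1\dots m_p}d\theta$.
We normalize $A$ and $b$ so that the standard $\kappa$-symmetric action \cite{BST,AETW} is $-T\int\Omega$, where
\begin{equation}
\Omega=\sqrt{-g}\,d^{p+1}\xi+b\ .
\end{equation}
In (\ref{BLT}) the tension is the on-shell constant $T=\Phi/V$. The action is invariant under the dilatation
\begin{equation}\label{dil}
Dx=x\ ,\quad D\theta=\tfrac12\theta\ ,\quad DA=(p+1)A\ ,\quad DT=-(p+1)T\ .
\end{equation}
It was left open in \cite{BLT} whether, for $p\ge1$, this belongs to a larger group analogous to the conformal group of (\ref{particle}).

More symmetries have been found since. Brandt, Gomis and Sim\'on \cite{BGS} classified the symmetries, polynomial in derivatives, of bosonic strings with a worldsheet gauge field. They obtained a loop extension of the Poincar\'e algebra with dilatations. With Mateos \cite{BGMS} they showed, for all $p$, that every rigid symmetry of an action such as (\ref{BLT}) remains one when its parameter is made a function of $T$. They did not claim that this list is complete, and they left open whether the usual M-brane actions have infinitely many symmetries. More recently, bosonic branes have been searched for symmetries generalizing those that come from Killing tensors \cite{BGK}. Conformal invariance is known for tensionless bosonic branes \cite{ILST,BLS}.

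In this paper we give the complete list for $p\ge 2$ and $T\ne0$, and answer the question of \cite{BLT} for all $p\ge1$. We call a transformation {\sl local} if it depends on $\xi$, the fields and finitely many of their derivatives, smoothly for bosons and polynomially for fermions. No covariance is assumed. The transformation need only be defined on a small open set of values of these variables, so it may be singular for a flat brane.

Let $\mathfrak g$ be the super-Poincar\'e algebra extended by $D$ and by the R-symmetry algebra $\mathfrak r$. The latter consists of the Lorentz-invariant linear maps of $\theta$ that preserve $\Pi^m$ and $h$. Let $\Delta_I$ be a basis of $\mathfrak g$. Our results are as follows.

\begin{itemize}
\item[(A)] For every super $p$-brane of the brane scan \cite{AETW} with $p\ge1$, and for the type II superstrings, any local symmetry of the field equations changes $T$ by a function of $T$ alone. Consequently the translations, Lorentz transformations and $D$ do not extend to a conformal or superconformal algebra of local symmetries.

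\item[(B)] For $p\ge2$, any local symmetry of the field equations acts on $Z$, on shell and up to gauge transformations, as $\sum_I\lambda^I(T)\Delta_I$. For the standard super $p$-brane the algebra of local symmetries of the field equations, modulo gauge transformations, is exactly $\mathfrak g$. That of the action is $\mathfrak g$ with $D$ omitted.

\item[(C)] For $p\ge2$, the local symmetries of the action (\ref{BLT}) are, on shell and up to gauge transformations, exactly the transformations (\ref{BGMS}) below, with one arbitrary function of $T$ for each generator of $\mathfrak g$.
\end{itemize}

The branes to which (B) and (C) apply, and their R-symmetry algebras, are
\[
\begin{array}{c|cccccccc}
(p,d)&(2,4)&(2,5)&(2,7)&(2,11)&(3,6)&(3,8)&(4,9)&(5,10)\\ \hline
\mathfrak r&0&u(1)&su(2)&0&u(1)&u(1)&0&0
\end{array}
\]
Indeed, the R-symmetry of the minimal supertranslation algebra is $u(1)$ for $d=4,8$, $su(2)$ for $d=5,6,7$, and zero for $d=9,10,11$. The spinor bilinear in $h$ is charged for $d=4$, part of a triplet for $d=5,6$, and a singlet for $d=7,8$. In particular, (B) settles the question of \cite{BGMS} for local symmetries of the M2-brane in flat superspace.

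Classifications to all orders are known for the Einstein and Yang-Mills equations \cite{AT,Po} and for non-linear Poisson equations \cite{BGG}. We borrow from them the idea of testing the highest derivatives against null vectors. We also use the familiar fact that the symbol of a symmetry of a wave operator is constant along null geodesics (see \cite{Ea}). For a brane this condition turns out to force Lorentz invariance of the symbol in the full spacetime, and a single boost then bounds its order. This works for bosons and fermions alike, in any codimension.

\section{Local Symmetries and Their Leading Terms}

Solutions with non-zero tension have $\Phi=\pm\sqrt{-g}\ne0$, the two signs being related by a change of orientation. Near those with the upper sign we may trade $V$ for the variable $T=(\Phi+\sqrt{-g})/2V$, which equals $\Phi/V$ on shell. The action (\ref{BLT}) then takes the well-known form
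\begin{equation}\label{S}
S=\int T\,(dA-\Omega)\ .
\end{equation}
Write $\delta\Omega=E(\delta Z)+d\Theta(\delta Z)$, with $E$ and $\Theta$ algebraic in $\delta Z$. The Lagrangian varies by
\begin{equation}\label{var}
\delta T(dA-\Omega)-dT\wedge(\delta A-\Theta)-TE+d\vartheta\ ,\qquad
\vartheta=T(\delta A-\Theta)\ .
\end{equation}
The field equations are thus $dT=0$, $dA=\Omega$ and the standard brane equations $E=0$. The gauge transformations are reparametrizations, $\kappa$-transformations and $\delta A=d\Lambda$, with local functions allowed as parameters. All leave $T$ invariant on shell.

If $\Delta\in\mathfrak g$ contains $D$ with coefficient $\nu$, then $\Delta\Omega=(p+1)\nu\Omega+d\beta$ for some $p$-form $\beta$. The Lagrangian is invariant if we set $\Delta A=(p+1)\nu A+\beta$ and $\Delta T=-(p+1)\nu T$. The Noether current is $j_\Delta=\vartheta(\Delta)$. The transformations of \cite{BGMS} are
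\begin{equation}\label{BGMS}
\delta Z=\lambda(T)\Delta Z\ ,\qquad \delta T=\lambda(T)\Delta T\ ,\qquad
\delta A=\lambda(T)\Delta A+\lambda'(T)\,j_\Delta\ .
\end{equation}
They are symmetries because they turn the first three terms of (\ref{var}) into $-d(\lambda j_\Delta)$.

We need only a few standard properties of the spinors \cite{BST,AETW}. We regard $\theta$ as valued in a real spinor space $\cal S$, contained in a real Clifford module with $\{\Gamma_m,\Gamma_n\}=2\eta_{mn}$ and mostly plus signature. Let $W$ be an oriented timelike $(p+1)$-plane. An {\sl adapted frame} is an orthonormal frame with $e_i$ ($i,j,l=0,\dots,p$) spanning $W$ and $e_a$ spanning $W^\perp$. The normal indices $a,b,c$ take $q=d-p-1$ values.

The $\kappa$-symmetry matrix $\Gamma_W$ is $\Gamma_{01\dots p}$ times a Lorentz-invariant factor, which for type II strings includes ${\rm diag}(1,-1)$. It is an involution of $\cal S$ that commutes with $\Gamma_{ij}$ and $\Gamma_{ab}$, anticommutes with $\Gamma_{ai}$, and changes sign with the orientation of $W$. We set $\pi_W=\frac12(1+\Gamma_W)$ and ${\cal S}_+=\pi_W{\cal S}$, with the sign chosen so that to lowest order a $\kappa$-transformation shifts $\theta$ within $\ker\pi_W$. Since $\bar\epsilon\Gamma_{1\dots p}\epsilon'=\pm\bar\epsilon\Gamma_0\Gamma_W\epsilon'$ in every adapted frame, a Lorentz-invariant matrix that preserves $\bar\epsilon\Gamma^m\epsilon'$ and commutes with $\Gamma_W$ belongs to $\mathfrak r$.

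Let $W$ now be the tangent plane of the surface $x(\xi)$ and $K^a_{ij}$ its second fundamental form. The equations $E=0$ read
\begin{equation}\label{eom}
\eta^{ij}K^a_{ij}=O(\theta^2)\ ,\qquad \Gamma^i\pi_W\partial_i\theta=O(\theta^3)\ .
\end{equation}
Fix a point with tangent plane $W_0$. Split $x=(\sigma^i,\phi^a)$ along and across $W_0$, and split $\theta=\theta_++\theta_-$ with $\pi_{W_0}$. By a linear change of $\xi$, arrange that $\partial\sigma^i/\partial\xi^j=\delta^i_j$ at the point.

The Noether identities of reparametrizations and $\kappa$-symmetry express the equations for $\sigma$ and $\theta_-$ algebraically in terms of those for $\phi$ and $\theta_+$. The $\theta_+$ equation can be solved for $\partial_0\theta_+$. After this is substituted, the $\phi$ equation can be solved for $\partial_0^2\phi$, and $dA=\Omega$ gives $\partial_0A_{1\dots p}$. For each constant $T$ we therefore have an evolution system, with Cauchy data
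\begin{equation}\label{data}
\phi\ ,\quad \partial_0\phi\ ,\quad \theta_+\ ,\quad A_{1\dots p}\ ,
\end{equation}
in which $\sigma$, $\theta_-$ and the other components of $A$ are arbitrary.

The independent on-shell variables are $\xi$, $T$, the data (\ref{data}) with their spatial derivatives, and the arbitrary fields with all their derivatives. We write $\approx$ for equality as functions of these variables, and work throughout in a small box of their values. A {\sl local symmetry of the field equations} is a local variation that solves the linearized equations in this sense. Every local symmetry of the action is one.

Given such a symmetry, we subtract a reparametrization and a $\kappa$-transformation to make $\delta\sigma$ and $\delta\theta_-$ vanish. This is an algebraic step. If $\delta Z$ is then not zero, let $N$ be the lowest degree in $\theta$ and its derivatives that occurs in it. The {\sl leading term} consists of the parts of degree $N$ of
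\begin{equation}
u=(\delta x)^\perp\ ,\qquad v=\pi_W\delta\theta\ .
\end{equation}
One of these is non-zero, because $W$ is close to $W_0$, and by Grassmann parity the other vanishes. For an even symmetry the leading term is $u$ if $N$ is even and $v$ if $N$ is odd. For an odd symmetry it is the other way round.

The leading term sees only the lowest order of the field equations. To that order $x(\xi)$ is a minimal surface, $T$ is constant and $dA$ is the volume form. Let $\nabla$ be the connection induced on tangent vectors, normal vectors and their spinors. On spinors it differs from the flat connection by $\frac12K^a{}_i{}^j\Gamma_{aj}$, which anticommutes with $\Gamma_W$ and satisfies $K^a{}_i{}^j\Gamma^i\Gamma_{aj}=0$. The second of (\ref{eom}) therefore becomes
\begin{equation}
\Gamma^i\nabla_i\psi=0\ ,\qquad \psi=\pi_W\theta\ ,
\end{equation}
and leaves $(1-\pi_W)\theta$ arbitrary. The part of degree $N$ in the variation of (\ref{eom}) is
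\begin{equation}\label{lead}
\nabla^i\nabla_iu^c+K^c_{ij}K_b^{ij}u^b\approx0\ ,\qquad \Gamma^i\nabla_iv\approx0\ .
\end{equation}
We square the Dirac operator and use the Gauss and Ricci equations. Then $u$, $v$ and $\psi$ all obey an equation of the form
\begin{equation}\label{wave}
{\cal L}f\equiv\nabla^i\nabla_if+Mf\approx0\ ,
\end{equation}
with $M$ a matrix quadratic in $K$.

To analyse such equations we take the $\sigma^i$ as worldvolume coordinates, so that $\xi(\sigma)$ becomes one of the arbitrary fields. Suppose $f$ contains derivatives of some field up to order $r$. Vary those of order $r$ by $k_{i_1}\cdots k_{i_r}w$, keeping the lower ones fixed, and call the first-order change $f[k,w]$, the {\sl symbol} of $f$. For an arbitrary field any $k$ and $w$ are allowed. For $\phi$ (with $r\ge1$) and for $\psi$ we take $k$ null, and for $\psi$ we also take $w$ in
\begin{equation}
F_k=\{w\in{\cal S}_+:\ k^i\Gamma_iw=0\}\ .
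\end{equation}

These variations span all those that the field equations permit. To see this, eliminate the time derivatives that the equations determine. In an orthonormal frame the symbol is then $(\alpha(\vec k)+k_0\alpha'(\vec k))\cdot w$ for $\phi$ and $\alpha''(\vec k)\cdot w$ for $\psi$, where the coefficients of the polynomials $\alpha,\alpha',\alpha''$ are the derivatives of $f$ with respect to the independent variables of order $r$. If the symbol vanishes for both roots $k_0=\pm|\vec k|$, then $\alpha=\alpha'=0$. Also $\alpha''=0$, since ${\cal S}_+$ is the sum of the two corresponding spaces $F_k$. Thus a vanishing symbol means that the order of $f$ is less than $r$.

The symbol of $\nabla_if$, at order $r+1$, is $k_if[k,w]$. If $f$ has degree $N$ in $\psi$, we view it as multilinear in $N$ commuting solutions and let $r$ be the total number of derivatives on them. The symbol then depends on $N$ pairs $(k_\alpha,w_\alpha)$, and $\nabla_i$ multiplies it by $(k_1+\dots+k_N)_i$.

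As a first application, suppose that $\nabla_if\approx0$ or ${\cal L}f\approx0$. The symbol with respect to an arbitrary field is annihilated by $k_i$ or by $k^2$ for all $k$, so it vanishes. Hence $f$ does not depend on $\xi(\sigma)$ or on $(1-\pi_W)\theta$. Next replace $A$ by $A+d\Lambda$ with $\Lambda$ an arbitrary $(p-1)$-form. By the same argument $f$ does not depend on $\Lambda$. For $p\ge1$ any two potentials for the volume form differ locally by such a $d\Lambda$, so $f$ does not depend on $A$ either. We conclude that $f$ is built from $T$, the unparametrized minimal surface and $\psi$.

\section{The Absence of Conformal Boosts}

Let $p\ge1$, and let $\tau=\delta T$ for some local symmetry. The linearization of $dT=0$ gives $\partial_i\tau\approx0$, so the part $\tau_N$ of lowest degree in $\theta$ is a function of the kind just described.

If $N\ge1$, the symbol of $\tau_N$ with respect to $\psi$ is annihilated by $(k_1+\dots+k_N)_i$. This vector is non-zero on a dense set, so the symbol vanishes and $\tau_N=0$. If $N=0$, then $k_i\tau_0[k,w]=0$ removes all derivatives of $\phi$, leaving $\tau_0(x,T)$. The derivative of this function vanishes along every plane in an open set, so it depends only on $T$. Subtracting it and applying the case $N\ge1$ to the remainder, we find
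\begin{equation}\label{tau}
\delta T\approx\tau(T)\ .
\end{equation}

A translation $P_n$ leaves $T$ invariant. For {\sl any} local symmetry $X$ it follows that
\begin{equation}
[X,P_n]\,T\approx-P_n\tau(T)=0\ .
\end{equation}
The commutator of a conformal boost with a translation would have to be a non-zero multiple of $\eta_{mn}D$, plus Lorentz and gauge transformations. By (\ref{dil}) this does not annihilate $T$. There are therefore no conformal boosts, and hence no superconformal algebra. This proves (A).

The particle (\ref{particle}) escapes because its momenta are local functions that are constant on shell, so (\ref{tau}) fails. For $p\ge1$ the momenta are integrals over the brane.

\section{Transport Along Null Geodesics}

From now on $p\ge2$. The null vectors $k'$ with $k\cdot k'\ne0$ are then dense in the worldvolume null cone, for any given null $k$. We treat $T$ as a parameter, so ``constant'' will mean a smooth function of $T$.

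Let $f$ be the leading term, $u$ or $v$. If $N\ge2$, equation (\ref{wave}) gives
\begin{equation}
(k_1+\dots+k_N)^2\,f[k_1,w_1;\dots;k_N,w_N]=0\ .
\end{equation}
The first factor is non-zero on a dense set, since we can arrange $k_1\cdot k_2\ne0$ and then rescale the $k_\alpha$ slightly. So $f=0$, and only $N=0$ and $N=1$ can occur.

In both cases we obtain a linear differential operator
\begin{equation}
U=U^{i_1\dots i_r}\nabla_{i_1}\cdots\nabla_{i_r}+\hbox{lower order}
\end{equation}
whose coefficients are local functions of the minimal surface. For $N=1$ we have $f=U\psi$, and ${\cal L}(U\psi)\approx0$.

For $N=0$, suppose that $f$ has order $r\ge2$ in $\phi$. Deform the surface by a normal vector $w$ with ${\cal L}w=0$, and the frames by $\delta e_j=(\nabla_jw^a)e_a$, $\delta e_a=-(\nabla^jw_a)e_j$. We define $U$ by $\delta_wf=Uw$. The variations of the metric, of the connection and of $K$ contain at most zero, one and two derivatives of $w$ respectively. Hence ${\cal L}(Uw)\approx-(\delta_w{\cal L})f$ contains at most two derivatives of $w$. If $f=v$, then $\Gamma^i\nabla_i(Uw)$ contains at most one.

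For null $k$, let $U(k)$ be the restriction of $U^{i_1\dots i_r}k_{i_1}\cdots k_{i_r}$ to $W^\perp$ (if $N=0$) or to $F_k$ (if $N=1$). We take $r$ to be the true order, so that $U(k)$ is not identically zero. If $f=u$, its values lie in $W^\perp$. If $f=v$, the terms with $r+1$ derivatives in the Dirac equation show that they lie in $F_k$.

In ${\cal L}(U\psi)$ or ${\cal L}(Uw)$ we can commute $\nabla^i\nabla_i$ to the right, at the cost of curvature terms, and use ${\cal L}\psi=0$ or ${\cal L}w=0$. The only remaining term with more than $r$ derivatives has the coefficient $2\nabla^jU^{i_1\dots i_r}$, and its symbol must vanish:
\begin{equation}\label{transport}
k^i\nabla_iU(k)\approx0\ .
\end{equation}
Here $k$, and with it $F_k$, is parallel transported. Thus $U(k)$ is parallel along the null geodesics of every minimal surface in our open set.

Suppose $U(k)$ contained derivatives of $\phi$ of highest order $r'\ge2$. The connection has order two, so the terms of order $r'+1$ in (\ref{transport}) give $(k\cdot k')\,U(k)[k',w]=0$ for all null $k'$. This symbol therefore vanishes, and $U(k)$ depends only on $x$, $W$ and $k$.

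It is now convenient to work on the space of all orthonormal spin frames $(x,e_m)$, which is the Poincar\'e group. A frame determines the plane $W$ to which it is adapted. Let $L_m$ and $L_{mn}$ be the left-invariant vector fields. The first translates $x$ along $e_m$. The second rotates the frame by $\delta e_r=\eta_{nr}e_m-\eta_{mr}e_n$, and acts as $-\frac12\Gamma_{mn}$ on the components of a fixed spinor. We have
\begin{equation}\label{comm}
[L_{ai},L_{bj}]=-\eta_{ij}L_{ab}-\delta_{ab}L_{ij}\ .
\end{equation}
In a frame that is parallel along $e_i$, the covariant derivative of a quantity depending only on $x$ and $W$ is
\begin{equation}\label{nabla}
\nabla_i=L_i+K^a{}_i{}^jL_{aj}\ .
\end{equation}

Set $k=e_0+e_1$. The components of $U(k)$ are then functions on the group, and (\ref{transport}) says that they are annihilated by $k^iL_i+k^iK^a{}_i{}^jL_{aj}$. This holds for an open set of traceless $K$, and hence for all of them. Taking first $K=0$ and then $K^a_{ij}=w^ak'_ik'_j$ with $k'$ null, we find
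\begin{equation}
k^iL_i\,U(k)=0\ ,\qquad L_{aj}\,U(k)=0\ .
\end{equation}
By (\ref{comm}) the $L_{aj}$ generate the Lorentz algebra, and together with one translation they generate the Poincar\'e algebra. The components of $U(k)$ are therefore {\sl constant}.

Now boost the frame in the $01$ plane, so that $k\to e^tk$. This boost acts on $W^\perp$ with weight $0$. It acts on $F_k$ with weight $\frac12$, because $\Gamma_0\Gamma_1w=w$ when $(\Gamma_0+\Gamma_1)w=0$. If $U(k)$ maps a space of weight $s$ to one of weight $s'$, its components are multiplied by $e^{(r+s-s')t}$. As they are constant and not all zero,
\begin{equation}
r+s=s'\ .
\end{equation}
For $N=0$ and $r\ge2$ this is impossible. For $N=1$ we have $s=\frac12$, and the only solution is $r=0$, $s'=\frac12$. The possible leading terms are therefore
\begin{equation}\label{three}
u=u(x,W)\ ,\qquad v=v(x,W)\ ,\qquad v=B\psi\ .
\end{equation}
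In the last case $B$ is a matrix on ${\cal S}_+$. Its frame components are constant, because the argument applies to both $k=e_0\pm e_1$ and the two spaces $F_k$ span ${\cal S}_+$.

\section{The Symmetries of the Field Equations}

We take the three cases of (\ref{three}) in turn. For the first, we use (\ref{nabla}) and the Codazzi equation $\nabla^iK^a_{ij}=0$ to write (\ref{lead}) as
\begin{equation}\label{jac}
(L_i+K^a{}_i{}^jL_{aj})(L^i+K^{bil}L_{bl})\,u^c+K^c_{ij}K_b^{ij}u^b=0\ .
\end{equation}
The $L$'s act only on $u$, and the equation holds for all traceless $K$. Its quadratic part is $K^a{}_i{}^jK^{bil}\,Y^c_{aj,bl}=0$, where
\begin{equation}
Y^c_{aj,bl}=L_{aj}L_{bl}u^c+\eta_{jl}\delta^c_bu_a\ .
\end{equation}
Since $u$ is a normal vector, $L_{jl}u^c=0$ and $L_{ab}u^c=\delta^c_bu_a-\delta^c_au_b$. By (\ref{comm}), $Y$ is then symmetric under $(aj)\leftrightarrow(bl)$. Polarizing with the tensors $w^ak_ik_j$ and $w'^ak'_ik'_j$ gives $(k\cdot k')\,w^ak^jw'^bk'^l\,Y^c_{aj,bl}=0$ for all null $k,k'$. Hence $Y=0$.

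Define $\zeta_l=-q^{-1}L_{bl}u^b$. From $Y=0$ we get
\begin{equation}
L_{aj}\zeta_l=\eta_{jl}u_a\ ,\qquad L_{aj}\big(L_{bl}u^c+\delta^c_b\zeta_l\big)=0\ .
\end{equation}
By (\ref{comm}) the expression in brackets is also annihilated by the tangential generators $L_{ij}$. But these act on it by rotating its one tangent index, so it vanishes. The resulting rules $L_{aj}u^c=-\delta^c_a\zeta_j$ and $L_{aj}\zeta_l=\eta_{jl}u_a$ are those obeyed by the frame components of a fixed vector. So $u$ is the normal part of a spacetime vector field $\zeta(x)$.

What is left of (\ref{jac}) is
\begin{equation}
\eta^{ij}\partial_i\partial_j\zeta^c-2K^{cij}\partial_i\zeta_j=0\ ,
\end{equation}
where the derivatives are now spacetime derivatives in the directions of the frame. The second term shows that $k^mk^n\partial_m\zeta_n=0$ for an open set of null vectors, so $\zeta$ is a conformal Killing vector. For a conformal boost $\zeta=2(\gamma\cdot x)x-x^2\gamma$, the first term is $-2(p+1)\gamma^c$. This vanishes for an open set of planes only if $\gamma=0$. Thus $u$ is the leading term of a Poincar\'e transformation plus a dilatation.

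In the second case of (\ref{three}) the equation is
\begin{equation}\label{dirac}
\Gamma^i(L_i+K^a{}_i{}^jL_{aj})\,v=0\ .
\end{equation}
With $K^a_{ij}=w^ak_ik_j$ we learn that $k^ik^j\Gamma_iL_{aj}v$ vanishes for null $k$. So $\Gamma_iL_{aj}v+\Gamma_jL_{ai}v=\eta_{ij}\rho_a$ for some spinors $\rho_a$, and setting $i=j$ gives
\begin{equation}\label{rho}
L_{aj}v=\tfrac12\Gamma_j\rho_a\ .
\end{equation}
Applying (\ref{comm}) to $v$, we obtain
\begin{equation}
\Gamma_jL_{ai}\rho_b-\Gamma_iL_{bj}\rho_a=(\eta_{ij}\Gamma_{ab}+\delta_{ab}\Gamma_{ij})\,v\ .
\end{equation}
One solution of these linear equations is
\begin{equation}\label{Lrho}
L_{ai}\rho_b=-\tfrac12\Gamma_i\Gamma_b\Gamma_a\,v\ .
\end{equation}
It is the only one. If we write the difference of two solutions as $\Gamma_iz_{iab}$ (no sum), the equations with $i=j$ give $z_{iab}=z_{iba}$, and those with $i\ne j$ give $z_{iab}=-z_{jba}$. Since $i$ takes at least three values, $z=0$.

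Define $\chi=q^{-1}\Gamma^b\rho_b$. From (\ref{Lrho}),
\begin{equation}\label{chi}
L_{ai}\chi=\tfrac12\Gamma_i\Gamma_av\ ,\qquad L_{ai}(\rho_b-\Gamma_b\chi)=0\ .
\end{equation}
As before, $\rho_b-\Gamma_b\chi$ is then annihilated by $L_{ij}$. This acts on it as the invertible matrix $-\frac12\Gamma_{ij}$, so $\rho_b=\Gamma_b\chi$. Equations (\ref{rho}) and (\ref{chi}) now show that $\chi\in\ker\pi_W$ and that $L_{ai}(v+\chi)=-\frac12\Gamma_{ai}(v+\chi)$. Hence $v+\chi$ are the components of a spacetime spinor field $\epsilon(x)$, and $v=\pi_W\epsilon$.

The rest of (\ref{dirac}) is $\Gamma^i\pi_W\partial_i\epsilon=0$. This is analytic in $W$, and the oriented timelike planes form a connected manifold, so it holds for all of them. Adding the equations for the two orientations of a plane, we see that the symmetric tensor $C_{mn}=\Gamma_{(m}\partial_{n)}\epsilon$ has zero trace over every $W$. Varying $W$ gives $C_{ia}=0$ in every frame. So $C_{mn}$ is proportional to $\eta_{mn}$, and therefore zero. Its diagonal components then show that $\epsilon$ is constant, and $v$ is the leading term of a supersymmetry transformation $X_\epsilon$.

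This disposes of all odd symmetries. After a supersymmetry of the form (\ref{BGMS}) is subtracted, a leading term would have $N\ge1$, and (\ref{three}) contains no odd symmetry of that kind. We shall use below that $\epsilon$ is determined by its leading term: if $\pi_W\epsilon=0$ for an open set of planes, the same holds for all planes, with both orientations, and so $\epsilon=0$.

It remains to consider an even symmetry $X$ with leading term $v=B\psi$. The Dirac equation alone would allow too much here, for instance $B=1$, so we bring in supersymmetry. The commutator $[X_\epsilon,X]$ is an odd symmetry whose part of degree zero is $v=B\pi_W\epsilon$. By what we have just proved, there is a constant matrix $R$ on $\cal S$ such that
\begin{equation}\label{R}
[X_\epsilon,X]\simeq X_{R\epsilon}\ ,\qquad B\pi_W=\pi_WR\ .
\end{equation}
Here $\simeq$ means that the actions on $Z$ agree up to a gauge transformation. This relation is preserved by taking commutators with $X_{\epsilon'}$, since the gauge transformations are supersymmetry covariant.

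The frame components of $B$ are constant, so any small Lorentz transform of $R$ also satisfies the second equation of (\ref{R}). By uniqueness, $R$ is Lorentz invariant. The same equation gives $\pi_WR(1-\pi_W)=0$. This extends to all planes, and using both orientations we get $[R,\Gamma_W]=0$.

Finally, $[X_\epsilon,X_{\epsilon'}]$ acts on $Z$ as a constant translation proportional to $\bar\epsilon\Gamma^m\epsilon'$, and leaves $T$ fixed. Since $B\psi$ depends on neither $x$ nor $A$, the commutator of this transformation with $X$ has no term in $\delta Z$ of degree less than two. By section 4 it is $\simeq0$. The Jacobi identity then gives $[X_{R\epsilon},X_{\epsilon'}]+[X_\epsilon,X_{R\epsilon'}]\simeq0$. A non-zero translation is not a gauge transformation, so
\begin{equation}
\overline{R\epsilon}\,\Gamma^m\epsilon'+\bar\epsilon\,\Gamma^mR\epsilon'=0\ .
\end{equation}
Thus $R\in\mathfrak r$, and $B\psi=\pi_WR\theta$ is the leading term of an R-symmetry.

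From any even symmetry we can therefore subtract first a Poincar\'e transformation and a dilatation, and then an R-symmetry, all of the form (\ref{BGMS}). What remains has no leading term with $N<2$, and hence no leading term at all. This proves the first statement of (B). With $A$ and $T$ omitted, the same proof applies to the field equations of the standard super $p$-brane. No non-zero element of $\mathfrak g$ is a gauge transformation, since its leading term does not vanish.

\section{The Symmetries of the Action}

Let $X$ be a local symmetry of (\ref{S}). We subtract the transformations (\ref{BGMS}) supplied by (B), and a gauge transformation. By (\ref{tau}) we are left with a symmetry of the action for which
\begin{equation}\label{rest}
XZ\approx0\ ,\qquad XT\approx\tau(T)\ ,\qquad XA\approx J\ .
\end{equation}
To prove (C) we must show that $\tau=0$ and that $J\approx d\Lambda$ for a local form $\Lambda$.

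The presymplectic current is the antisymmetrized variation of $\vartheta$,
\begin{equation}
\omega(\delta_1,\delta_2)=\big[\delta_1T\,(\delta_2A-\Theta(\delta_2Z))-(1\leftrightarrow2)\big]-T\,\omega_0(\delta_1,\delta_2)\ ,
\end{equation}
where $\omega_0$ is the antisymmetrized variation of $\Theta$. We use the standard fact that a symmetry of a local action preserves this current up to a total derivative: on solutions, and for linearized solutions $\delta_1,\delta_2$, the Lie derivative $X\omega$ equals $d\mu$ for a local bilinear form $\mu$ (see e.g.\ \cite{Gr}).

First take $\delta_1T=\delta_2T=0$. Then (\ref{rest}) gives
\begin{equation}
-\tau(T)\,\omega_0\approx d\mu\ .
\end{equation}
Set $\theta=0$, and let $\delta_1,\delta_2$ change only the Cauchy data $\phi,\partial_0\phi$, within a small compact part of a slice $\xi^0={\rm const}$. The evolution equations determine all their derivatives along the slice, and these also have compact support. The integral of $d\mu$ over the slice therefore vanishes. The integral of $\omega_0$ is the canonical pairing between the variations of $\phi$ and of its momentum, which is non-zero for suitable data. So $\omega_0$ is not exact, and $\tau=0$.

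We note that $D\omega_0=(p+1)\omega_0$. The dilatation is therefore not a symmetry of the standard action, and this completes the proof of (B).

With $\tau=0$, the relation $dA=\Omega$ gives $dJ\approx0$, and $X\omega=\delta_1T\,\delta_2J-\delta_2T\,\delta_1J$. Choose $\delta_1=D$ and $\delta_2T=0$. Since $T\ne0$, we find that $\delta_2J$ is locally exact in the same sense.

Restrict $J$ to the slices $\xi^0={\rm const}$. It is a local function of the data (\ref{data}) and of the arbitrary fields and their time derivatives, all of which are independent fields on a slice. We have just shown that its Euler-Lagrange derivatives with respect to them vanish. By the algebraic Poincar\'e lemma \cite{BBH} in $p$ dimensions, with $\xi^0$ and $T$ as parameters, it is the spatial exterior derivative of a local form. Hence
\begin{equation}
J\approx d\Lambda_1+d\xi^0\wedge J'\ ,
\end{equation}
with $J'$ a local spatial $(p-1)$-form. Because $dJ\approx0$, the form $J'$ is spatially closed. Its degree is positive and less than $p$, so by the same lemma it is the spatial derivative of a local form $\Lambda_2$. Then $J\approx d(\Lambda_1-d\xi^0\wedge\Lambda_2)$, which proves (C).

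Noether's theorem for gauge theories \cite{BBH} identifies local conserved currents, modulo those that are exact on shell, with local symmetries of the action, modulo those that are gauge transformations on shell. The non-trivial local currents of (\ref{BLT}) for $p\ge2$ are therefore exactly $\sum_I\lambda^I(T)\,j_{\Delta_I}$. Those of the standard super $p$-brane are the super-Poincar\'e and R-symmetry currents.

\section{Comments}

For $p\ge2$, then, the only local enlargement of super-Poincar\'e, R- and scale invariance is the one found in \cite{BGMS}. The proofs apply equally to the bosonic brane, in any dimension $d\ge p+2$, on deleting $\theta$.

The restriction $p\ge2$ in (B) and (C) cannot be removed. For the type I superstring in conformal gauge, the $x$ equation states that one chiral component of $\Pi^m$, say $\Pi_-^m$, obeys $\partial_+\Pi_-^m=0$. Then $G(\Pi_-)\,d\xi^-$ is a reparametrization-invariant conserved current for any function $G$ homogeneous of degree one. These familiar chiral currents are not polynomial in derivatives unless $G$ is linear, so they fall outside the class studied in \cite{BGS}. Our argument fails for them because a worldsheet has only two null directions. Result (A) shows that even this larger algebra contains no conformal boosts.

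We have said nothing about non-local symmetries, or about the branch $T=0$, on which the worldvolume metric degenerates. It would be interesting to extend the classification to curved superspace, and to the D-branes and the M5-brane, for which the question raised in \cite{BGMS} is not answered here. For these branes the characteristic cone depends on the worldvolume field strength, so the argument of section 4 would have to be modified.

\end{document}
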